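\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\tW}{\widetilde W}

\title{An Ahlswede--Katona theorem\\ for the walk generating function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of maximizing the walk generating function $\bm 1^T(\lambda I-A_G)^{-1}\bm 1$, or equivalently the total Katz--Bonacich centrality, over graphs $G$ with $n$ vertices and $m$ edges. For all $n$ and $m$, and every $\lambda$ exceeding the spectral radii of all such graphs, each maximizer is one of three explicit graphs. The two limiting cases in $\lambda$ are the problems solved by Ahlswede and Katona and by Rowlinson. Their extremal graphs, the quasi-complete graph and the quasi-star, do not suffice in between: one also needs a quasi-book, and a quasi-star must sometimes be modified by a triangle.

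As an application, the same three graphs describe the best way to place $m$ edges inside a module of any connected graph so as to maximize the spectral radius. This covers graphs of given order and size with any prescribed number of dominating vertices. The case of one dominating vertex is the Brualdi--Solheid problem, recently settled by Stevanovi\'c.
\end{abstract}

{\bf Keywords:} Walks; Spectral radius; Ahlswede--Katona theorem; Katz--Bonacich centrality.

{\bf 2020 Mathematics Subject Classification:} 05C35; 05C50.

\section{Introduction}

A basic question in extremal graph theory is how to arrange $m$ edges on $n$ vertices so as to create many walks. Two arrangements compete. One can pack the edges into a clique, or attach them to as few vertices as possible.

Let $1\le m\le\binom n2$, and write $m=\binom k2+t$ with $0\le t<k$. Let $C_m$ be obtained from $K_k$ by adding, if $t>0$, a vertex of degree $t$. The \emph{quasi-complete graph} $C(n,m)$ is $C_m$ padded with isolated vertices to order $n$. The \emph{quasi-star} $S(n,m)$ is the unique graph with $n$ vertices and $m$ edges of the form
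\begin{equation}\label{eq-qs}
K_s\vee(K_{1,c}\cup jK_1),\qquad s,j\ge0,\quad c\ge1 .
\end{equation}
Let $w_i(G)$ count the walks with $i$ vertices in $G$, so that $w_3(G)=\sum_v d_v^2$. The first nontrivial case of the question was settled in 1978.

\begin{theorem}[Ahlswede--Katona \cite{AK}]\label{thm-AK}
Among graphs with $n$ vertices and $m$ edges, the maximum of $w_3$ is attained by $C(n,m)$ or by $S(n,m)$.
\end{theorem}

All cases of equality were found by \'Abrego, Fern\'andez-Merchant, Neubauer and Watkins \cite{AFNW}, and Nagy \cite{Nagy} proved an asymptotic analogue for paths with four edges. Very long walks are governed by the spectral radius $\lambda(G)$. Here the clique always wins, as conjectured by Brualdi and Hoffman \cite{BH}.

\begin{theorem}[Rowlinson \cite{Row}]\label{thm-Row}
If $G$ has $m$ edges, then $\lambda(G)\le\lambda(C_m)$, with equality only if $G$ is $C_m$ together with isolated vertices.
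\end{theorem}

\subsection{Counting walks of all lengths}

For $\lambda>\lambda(G)$, the \emph{walk generating function} of $G$ is
\[
\Gamma_\lambda(G)=\sum_{i\ge1}\frac{w_i(G)}{\lambda^i}=\bm 1^T(\lambda I-A_G)^{-1}\bm 1 .
\]

\begin{problem*}
Given $n$, $m$ and $\lambda>\lambda(C_m)$, which graphs with $n$ vertices and $m$ edges maximize $\Gamma_\lambda$?
\end{problem*}

Theorem \ref{thm-AK} gives the leading nontrivial term as $\lambda\to\infty$, and Theorem \ref{thm-Row} gives the answer as $\lambda$ decreases to $\lambda(C_m)$. The range in between arises in the economics of networks. The quantity $\lambda\Gamma_\lambda(G)$ is the total Katz--Bonacich centrality of $G$ with decay factor $1/\lambda$. Ballester, Calv\'o-Armengol and Zenou \cite{BCZ} showed that it determines the aggregate equilibrium effort in the linear-quadratic network game. The design of an optimal network for this game was studied by Corbo, Calv\'o-Armengol and Parkes \cite{CCP} and by Belhaj, Bervoets and Dero\"ian \cite{BBD}. The latter work reduces the search to threshold graphs, also called nested split graphs. There are $2^{n-1}$ threshold graphs of order $n$, and to our knowledge it has remained open which of them are optimal in general.

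\subsection{The extremal graphs}

For $1\le h\le k-1$, write $m=\binom h2+hq+r$ with integers $q\ge1$ and $0\le r<h$. The \emph{quasi-book} $B_h(m)$ is obtained from $K_h\vee qK_1$ by adding, if $r>0$, a vertex adjacent to $r$ vertices of $K_h$. Thus $B_1(m)=K_{1,m}$ and $B_{k-1}(m)=C_m$. The graph $B_h(m)$ has at most $n$ vertices exactly when $h\ge h(n,m)$, where
\[
h(n,m)=\min\Big\{h\ge1:\ \tbinom h2+h(n-h)\ge m\Big\}.
\]
Let $B(n,m)$ be $B_{h(n,m)}(m)$ padded with isolated vertices to order $n$. Finally, let $S^*(n,m)=S(n,m)$, except that if $c=3$ in \eqref{eq-qs}, then $K_{1,3}$ is replaced by $K_3\cup K_1$.

\begin{theorem}\label{thm-main}
Let $1\le m\le\binom n2$ and $\lambda>\lambda(C_m)$. If $G$ maximizes $\Gamma_\lambda$ among all graphs with $n$ vertices and $m$ edges, then $G$ is isomorphic to $C(n,m)$, $B(n,m)$ or $S^*(n,m)$.
\end{theorem}

No parameter is assumed to be large. The values of $\Gamma_\lambda$ on the three graphs are explicit rational functions, which can be read off from Lemma \ref{lem-two-step}. Hence the theorem determines the maximum exactly.

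None of the three graphs can be omitted. For instance, if $m=2n-5$ and $n$ is large, then for all sufficiently large $\lambda$ the unique maximizer is $K_2\vee(n-3)K_1$ together with an isolated vertex. So the literal analogue of Theorem \ref{thm-AK} is false. For dense graphs, the boundary of the quasi-complete phase has a simple form, which tends to the Ahlswede--Katona density $1/2$ as $\alpha\to0$.

\begin{cor}\label{cor-dense}
Fix $0<\gamma<1$ and $0<\alpha<1/\sqrt\gamma$. Suppose that $m/\binom n2\to\gamma$ and $n/\lambda\to\alpha$ as $n\to\infty$. For large $n$, the graph $C(n,m)$ is the unique maximizer if
\[
\alpha>\frac1{\sqrt\gamma}-\frac1{\sqrt{1-\gamma}},
\]
and it is not a maximizer if the reverse strict inequality holds.
\end{cor}

\subsection{Application: placing edges inside a module}

Brualdi and Solheid \cite{BS} asked for the largest spectral radius of a connected graph with given order and size, and showed that an extremal graph has a dominating vertex. After partial results, including those of Bell \cite{Bell} and Damnjanovi\'c \cite{Dam}, the problem was recently solved by Stevanovi\'c \cite{Ste}. Deleting the dominating vertex of an extremal graph leaves a quasi-complete graph or a star, up to isolated vertices.

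A proper subset $U$ of the vertices of a graph is a \emph{module} if all its vertices have the same neighbors outside $U$. The task of placing edges inside a module occurs often in spectral extremal problems. For a recent instance, in which the module is a part of a complete multipartite graph, see \cite{WL}.

\begin{theorem}\label{thm-module}
Let $U$ be an independent module of size $n$ in a connected graph $F$, and let $1\le m\le\binom n2$. If $m$ edges are added inside $U$ so as to maximize the spectral radius, then they form a copy of $C(n,m)$, $B(n,m)$ or $S^*(n,m)$ on $U$.
\end{theorem}

Taking $F=K_r\vee nK_1$ gives the maximum spectral radius of a graph of given order and size with at least $r$ dominating vertices, for every $r$. We claim no novelty for $r=1$, where \cite{Ste} is more precise, nor for the closely related case $n>m$ of Theorem \ref{thm-main}. The main work lies in the range $n\le m$, where a star does not fit.

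\paragraph{Our approach.}
Our argument has parallels with the method by which Li, Liu and Zhang \cite{LLZ} proved their edge-spectral Erd\H{o}s--Stone--Simonovits theorem. They control the largest Perron coordinate by the edge sum $\sum_{uv\in E}(x_u+x_v)$, using two steps of the eigenvalue equation. Combined with the absence of light edges in a minimal counterexample, this gives a dichotomy: either the weight lies on a dense core, or the graph is nearly complete bipartite.

We work with the vector $\bm z=(\lambda I-A_G)^{-1}\bm 1$. The edge sum $\sum_{uv\in E}(z_u+z_v)$ is then the objective itself, and an analogue of the two-step inequality holds as an identity at a dominating vertex (Lemma \ref{lem-two-step}). Two graphs can therefore be compared through their largest weights, with no error term. We also prove a dichotomy for quasi-books (Lemma \ref{lem-dichotomy}). Either a quasi-book loses to the dense graph $C_m$, or its independent set carries so much weight that shrinking its clique is an improvement.

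The remaining tools have classical origins. Edge rotations go back to \cite{BH}, and comparisons using two vectors at once to \cite{Row}. As in the work on Theorem \ref{thm-AK}, we use induction by deleting an isolated or a dominating vertex.

\paragraph{Organization.}
Section \ref{sec-prelim} contains the basic identities and a switching lemma. Sections \ref{sec-book}, \ref{sec-isolated} and \ref{sec-dominating} exclude the three kinds of unwanted graphs produced by the induction. The results above are proved in Section \ref{sec-proof}, and Section \ref{sec-conclusion} gives examples and a further question.

\paragraph{Notation.}
Graphs are finite and simple, $\vee$ denotes the join, and $\cup$ denotes the disjoint union. We write $[i]=\{1,\dots,i\}$ and $x_+=\max\{x,0\}$. We fix $\lambda>\lambda(C_m)$, write $\Gamma=\Gamma_\lambda$, and put
\[
\mu=\lambda(\lambda+1).
\]
By Theorem \ref{thm-Row}, every graph with at most $m$ edges has spectral radius less than $\lambda$. Such a graph is \emph{extremal} if it maximizes $\Gamma$ among graphs of the same order and size.

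\section{Preliminary results}\label{sec-prelim}

The \emph{weights} of $G$ are the coordinates of $\bm z=(\lambda I-A_G)^{-1}\bm 1$. They satisfy
\begin{equation}\label{eq-weight}
\lambda z_v=1+\sum_{u\in N(v)}z_u .
\end{equation}
In particular $z_v\ge1/\lambda$, and so $\mu z_v^2>1$. Define
\[
W(G)=\sum_{uv\in E(G)}(z_u+z_v)=\sum_v(\lambda z_v-1),\qquad
\Phi(G)=\lambda(1+\Gamma(G))=\lambda+|V(G)|+W(G).
\]
For a fixed order, maximizing $\Gamma$, $W$ or $\Phi$ is the same problem. Isolated vertices do not affect $W$. Since $\lambda I-A_G$ is positive definite, we have
\begin{equation}\label{eq-var}
\Gamma(G)=\max_{\bm x}\big\{2\cdot\bm 1^T\bm x-\lambda\|\bm x\|^2+\bm x^TA_G\bm x\big\},
\end{equation}
and the maximum is attained only at $\bm z$.

\begin{lemma}[Two-step identity]\label{lem-two-step}
Let $G=K_s\vee G'$ with $s\ge1$. The vertices of $K_s$ have a common weight $\theta$, which is the largest weight in $G$. With $\sigma=1+s\theta$, the weights of $G$ on $V(G')$ are $\sigma$ times those of $G'$. Moreover,
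\[
\mu\theta=\Phi(G)=\sigma\Phi(G')\qquad\text{and}\qquad \frac1{\Phi(G)}=\frac1{\Phi(G')}-\frac s\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq-weight}, we have $(\lambda+1)z_v\le1+\Gamma(G)$, with equality exactly when $v$ is dominating. On $V(G')$, the equations \eqref{eq-weight} are those of $G'$ with the constant $1$ replaced by $\sigma$. Hence $1+\Gamma(G)=\sigma(1+\Gamma(G'))$. The last identity follows from $1/\Phi(G')=(1+s\theta)/(\mu\theta)$.
\end{proof}

\begin{lemma}\label{lem-heredity}
An extremal graph with at least two vertices is $K_1\cup G'$ or $K_1\vee G'$ for some graph $G'$. In either case $G'$ is extremal.
\end{lemma}

\begin{proof}
Let $u$ have the largest weight. Suppose that some $w\ne u$ is not adjacent to $u$ but has a neighbor $v$. Replacing $wv$ by $wu$ does not decrease the expression in \eqref{eq-var} at $\bm z$. In the new graph, $\bm z$ violates \eqref{eq-weight} at $u$. Thus $\Gamma$ strictly increases, a contradiction. So either $u$ is dominating or some vertex is isolated. In both cases $\Phi(G)$ is a strictly increasing function of $\Phi(G')$, by Lemma \ref{lem-two-step} and the identity $\Phi(K_1\cup G')=\Phi(G')+1$.
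\end{proof}

Most graphs below consist of a clique $[H]$ and an independent set in which every vertex has neighborhood $[i]$ for some $0\le i\le H$. We call such a vertex a \emph{column of height $i$}, and let $n_i$ be the number of these columns. For $\bm x\in\mathbb R^H$, put $S_i(\bm x)=1+x_1+\dots+x_i$. Maximizing first over the coordinates of the columns in \eqref{eq-var} gives
\begin{equation}\label{eq-F}
\Phi(G)=\max_{\bm x\in\mathbb R^H}F_G(\bm x),\qquad
F_G(\bm x)=\lambda S_H(\bm x)^2+\sum_{i=0}^Hn_iS_i(\bm x)^2-\mu\|\bm x\|^2 .
\end{equation}
The maximum is attained at the weights of the clique.

A \emph{switch} is an integer vector $\nu=(\nu_0,\dots,\nu_H)$ with $\sum_i\nu_i=\sum_ii\nu_i=0$ and $n_i+\nu_i\ge0$ for all $i$. Replacing each $n_i$ by $n_i+\nu_i$ preserves the order and the size. We write $\nu=\sum_i\nu_i\col i$.

\begin{lemma}[Switching lemma]\label{lem-switch}
Let $G$ as above be extremal, and put $S_i=1+z_1+\dots+z_i$. Every switch $\nu$ satisfies
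\begin{equation}\label{eq-switch}
\mu\sum_{i=0}^H\nu_iS_i^2+\sum_{v=1}^H\Big(\sum_{i\ge v}\nu_iS_i\Big)^2\le0 .
\end{equation}
In particular, if $\nu\ne0$, then $\nu$ and $-\nu$ are not both switches.
\end{lemma}

\begin{proof}
Let $G'$ be the switched graph, let $\bm x=(z_1,\dots,z_H)$, and let $g_v=\sum_{i\ge v}\nu_iS_i$. The gradient of $F_G$ vanishes at $\bm x$, so the gradient of $F_{G'}$ there is $2\bm g$. Each $S_i(\cdot)^2$ is convex, and hence
\[
\Phi(G')\ge F_{G'}(\bm x+\bm g/\mu)\ge F_{G'}(\bm x)+\frac{\|\bm g\|^2}\mu=\Phi(G)+\sum_i\nu_iS_i^2+\frac{\|\bm g\|^2}\mu .
\]
This proves \eqref{eq-switch}. Adding \eqref{eq-switch} for $\nu$ and $-\nu$ gives $\bm g=0$, which forces $\nu=0$.
\end{proof}

We record the weights in one special case. Let $G$ consist of the clique $[h]$, any number of columns of height $h$, and one column of height $r$, where $0\le r<h$. Put $a=\Phi(G)/\mu$ and $R=1+ra$. The vertices of $[r]$ have weight $a$, and the last column has weight $R/\lambda$. By \eqref{eq-weight}, the other vertices of $[h]$ have a common weight $b$ satisfying
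\begin{equation}\label{eq-abR}
a-b=R/\mu,\qquad \lambda b\ge R .
\end{equation}

\section{Comparing quasi-books}\label{sec-book}

In this section $m=\binom k2+t$ with $0\le t<k$, and $\kappa=\lambda+1-k>0$. We abbreviate $B_h=B_h(m)$. The following theorem shows that only the two ends of the family of quasi-books matter.

\begin{theorem}\label{thm-book}
If $2\le h\le k-2$ and $W(B_h)\ge W(C_m)$, then $W(B_{h-1})>W(B_h)$.
\end{theorem}

\subsection{A fractional number of columns}

For a given $h$, define the real numbers $q=(m-\binom h2)/h$ and $\ell=\lambda+q$. When $\mu>h\ell$, put
\[
z=\frac{\ell}{\mu-h\ell},\qquad \tW_h=\mu z-\ell-h .
\]
If $q$ is an integer, then Lemma \ref{lem-two-step} shows that $z$ is the weight on the clique of $K_h\vee qK_1$, and that $\tW_h=W(B_h)$. In general, we have
\begin{equation}\label{eq-relax}
\mu z=\max_{\xi\in\mathbb R}\big\{\ell(1+h\xi)^2-\mu h\xi^2\big\},
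\end{equation}
and the maximum is attained at $\xi=z$.

\begin{lemma}\label{lem-round}
If $\mu>h\ell$, then $\tW_h-h^2z^2/4\le W(B_h)\le\tW_h$.
\end{lemma}

\begin{proof}
Regard $B_h$ as having a last column of height $r$, even if $r=0$, and put $\delta=r(h-r)\le h^2/4$. Then $\Phi(B_h)=\ell+h+1-r/h+W(B_h)$, and
\[
F_{B_h}(\xi\bm 1)=\ell(1+h\xi)^2-\mu h\xi^2+1-r/h-\delta\xi^2 .
\]
Taking $\xi=z$ gives the lower bound.

For the upper bound, let $\bm x$ be the weights on the clique and let $\xi$ be their mean. By \eqref{eq-abR}, we have $R=1+r\xi+\delta R/(h\mu)$ and $\|\bm x\|^2=h\xi^2+\delta R^2/(h\mu^2)$. Since $\xi\ge b\ge R/\lambda$, it follows that
\[
F_{B_h}(\bm x)-F_{B_h}(\xi\bm 1)\le\frac{2\delta R^2}{h\mu}-\frac{\delta R^2}{h\mu}\le\delta\xi^2 .
\]
Now apply \eqref{eq-relax}.
\end{proof}

\subsection{Comparison with the quasi-complete graph}

\begin{lemma}\label{lem-identity}
Let $K$ be a set of $k$ vertices of $G$ such that $V(G)\setminus K$ is independent. Let $f$ be the number of edges leaving $K$, and let $P$ be the sum of $z_u+z_v$ over the non-adjacent pairs $\{u,v\}\subseteq K$. Then
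\[
\kappa W(G)=k(k-1)+f-\lambda P+\sum_{v\notin K}(d_v+\kappa)(\lambda z_v-1).
\]
\end{lemma}

\begin{proof}
Let $Z=\sum_{v\in K}z_v$. Summing \eqref{eq-weight} over $K$ gives $\kappa Z=k-P+\sum_{v\notin K}d_vz_v$. Substitute this into $W(G)=\lambda Z-k+\sum_{v\notin K}(\lambda z_v-1)$.
\end{proof}

Define $a$ by $\mu a=\lambda+k+1+W(C_m)$. The lemma gives
\begin{equation}\label{eq-C}
\kappa W(C_m)=k(k-1)+t+t(t+\kappa)a .
\end{equation}
Hence $\kappa\mu a>t(t+\kappa)a$, that is,
\begin{equation}\label{eq-kappa}
\kappa':=\kappa-t(t+\kappa)/\mu>0 .
\end{equation}
For $2\le h\le k-2$, put $d=k-h$ and $M=\binom d2\ge1$. Then $hq=hd+t+M$.

\begin{lemma}\label{lem-small}
If $2\le h\le k-2$ and $h+q\le k+1$, then $W(B_h)<W(C_m)$.
\end{lemma}

\begin{proof}
Here $B_h$ consists of $K_h\vee dK_1$ and one more vertex, of degree $f=t+M\le h$. The neighbors of this vertex are dominating. By Lemma \ref{lem-two-step}, their weight is $\theta=a+D/\mu$, where $D=W(B_h)-W(C_m)$. In Lemma \ref{lem-identity} we have $\lambda P\ge2M(1+f\theta)$. Subtracting \eqref{eq-C}, we obtain
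\[
\kappa'D\le M-2M(1+f\theta)+\big(f(f+\kappa)-t(t+\kappa)\big)\theta=M\big((\kappa-M)\theta-1\big).
\]
As $B_h$ is not complete, $(\lambda+1)\theta<1+(k+1)\theta$. Thus $(\kappa-1)\theta<1$, and so $D<0$.
\end{proof}

For integral $q$, the last inequality of the next lemma implies that the sum of the squared weights on the independent set is more than $5/4$ times that on the clique.

\begin{lemma}[Dichotomy lemma]\label{lem-dichotomy}
Let $2\le h\le k-2$ and $h+q>k+1$. Then $\mu>h\ell$, and
\[
\text{either}\qquad \tW_h<W(C_m)\qquad\text{or}\qquad \mu q\ge\tfrac54h\ell^2 .
\]
\end{lemma}

\begin{proof}
Put $g=h+q-k-1=(t+M-h)/h>0$. Then $k-t\le d+M-1$. With $\eta=t/(\lambda+1)<1$, inequality \eqref{eq-kappa} gives $\kappa\lambda>t-\eta(k-t)$ and $\kappa>\eta^2$. Therefore
\[
\mu-h\ell=\kappa(\lambda+d)+M-t>d\eta^2+M-\eta(d+M-1)=(1-\eta)\big(M-(d-1)\eta\big)+\eta^2\ge0 .
\]

Let $f=h(q-d)$. Lemma \ref{lem-identity}, applied to $K_h\vee qK_1$, gives
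\[
\kappa\tW_h=k(k-1)+f-2M(1+hz)+f(h+\kappa)z
\]
for all integers $q\ge d$ and all large $\lambda$. Both sides are rational functions of $q$ and $\lambda$, so the identity holds for our values too. Here $f=t+M$.

Assume that $D=\tW_h-W(C_m)\ge0$. Subtracting \eqref{eq-C} and using $\mu(z-a)=D+g$, we get
\[
0\le\kappa'D=M\big((\kappa-h)z-1\big)+t\big((h-t)z+(t+\kappa)g/\mu\big).
\]
Put $Q=q(\lambda+1)/\ell$, so that $1<Q<q$. We have $\kappa-h-1/z=Q-k$ and $(t+\kappa)/(\mu z)\le\lambda/\ell=(Q-1)/(q-1)$. Dividing by $z$ therefore yields
\begin{equation}\label{eq-D}
M(k-Q)\le t(u-t)\le\frac{u^2}4,\qquad\text{where}\quad u=h+\frac{g(Q-1)}{q-1}.
\end{equation}
Since $\mu q/\ell^2=Q(Q-1)/(q-1)$, our goal is to prove that
\begin{equation}\label{eq-goal}
Q(Q-1)\ge\tfrac54h(q-1)=\tfrac54\Big(m-\tbinom{h+1}2\Big).
\end{equation}
We will use $q-1=d+g$ and $hg\le J:=(d-1)(d+2)/2$. The latter follows from $t\le k-1$.

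\begin{claim}\label{cl-d}
We have $(h-1)t<(h+1)M$. If $h\ge3$, then $d\ge h+1$.
\end{claim}

\begin{poc}
As $Q<q$, inequality \eqref{eq-D} gives $M(k-q)<t(h+g-t)$. After multiplication by $h$, this reads
\begin{equation}\label{eq-quad}
M(M+2t-h^2)+(h-1)t(h-t)>0 ,
\end{equation}
or equivalently $(t+M-h)\big((h+1)M-(h-1)t\big)>hM(M-1)$. This proves the first assertion. Together with $t+M>h$, it also gives $M>(h-1)/2$.

The left side of \eqref{eq-quad} is a concave quadratic in $t$, so its discriminant is positive. That is,
\[
4M^2-4(h-1)^2M+h(h-1)^2>0 .
\]
This convex function of $M$ equals $(h-1)^2(3-h)$ at $M=(h-1)/2$, and equals $h(h-1)^2(3-h)$ at $M=\binom h2$. For $h\ge3$ we conclude that $M>\binom h2$.
\end{poc}

\noindent\textbf{Case 1.} $h\ge3$.

Suppose that \eqref{eq-goal} fails. Then $Q(Q-1)<\frac58(k^2+k-14)<(k-1.2)(k-2.2)$, where the second inequality holds for all real $k$. Hence $k-Q>1.2$, and \eqref{eq-D} gives $u^2>4.8M$. On the other hand, $(Q-1)^2<\frac54h(q-1)$, so
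\[
u\le h+\frac{\sqrt5}2\cdot\frac{hg}{\sqrt{hd+hg}}\le h+\frac{\sqrt5}2\cdot\frac{J}{\sqrt{hd+J}} .
\]
The last expression increases with $h$, because $J\ge d^2/2$. By Claim \ref{cl-d}, we may replace $h$ by $d-1$ in it, and $d\ge4$. Using $(x+y)^2\le\frac32x^2+3y^2$ and $3(d+2)^2\le(d+4)(3d+2)$, we obtain
\[
u^2\le\frac32(d-1)^2+\frac{15(d-1)(d+2)^2}{8(3d+2)}\le(d-1)\Big(\frac{17}8d+1\Big)\le2.4\,d(d-1)=4.8M,
\]
a contradiction.

\smallskip
\noindent\textbf{Case 2.} $h=2$.

If $d=2$, then $t+M>h$ and Claim \ref{cl-d} give $t=2$, so $m=8$. Let $d\ge3$. If $Q<k-1=d+1$, then
\[
u\le2+\frac{gd}{d+g}\le d+2-\frac{4d^2}{d^2+5d-2}\le d+0.4 .
\]
This gives $u^2\le2d(d-1)=4M$, contrary to \eqref{eq-D}. Thus $Q\ge k-1$. Now $(k-1)(k-2)\ge\frac54(m-3)$ whenever $k\ge7$, and also for $k\in\{5,6\}$ unless $m\in\{13,14,20\}$.

For the four remaining values, solve the first inequality of \eqref{eq-D} for $Q$:
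\[
Q-1\ge\frac{M(k-1)+t(t-2)}{M+tg/(q-1)} .
\]
For $m=8,13,14,20$, the right side exceeds $2.1$, $3.5$, $4$ and $5$, respectively. Each of these bounds implies \eqref{eq-goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-book}}]
Lemma \ref{lem-small} gives $h+q>k+1$. By Lemmas \ref{lem-dichotomy} and \ref{lem-round}, we then have $\mu>h\ell$ and $\mu q\ge\frac54h\ell^2$. In particular $q>h$.

Use primes for the parameters belonging to $h'=h-1$, and put $P=h\ell$ and $P'=h'\ell'$. Then $\ell'=\ell+1+q/h'$ and $P'=h'(\lambda+1)+hq<P$. So $z'$ is defined and $h'z'<hz$. Moreover,
\[
\tW_{h'}-\tW_h=\mu(z'-z)-\frac q{h'}
=\frac{\mu(h'\mu-\lambda P'+qP)-qPP'}{h'(\mu-P)(\mu-P')}
=hq\,zz'\Big(\frac{\mu q}{\ell P'}-1\Big).
\]
The last factor is at least $1/4$, so the difference exceeds $(h'z')^2/4$. Lemma \ref{lem-round} now gives $W(B_{h'})>\tW_h\ge W(B_h)$.
\end{proof}

\section{Adding an isolated vertex}\label{sec-isolated}

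In this section, $X$ is a star or a triangle with $c\ge1$ edges, and
\[
G_0=K_s\vee(X\cup jK_1),\qquad s\ge1,\quad j\ge2 .
\]

\begin{theorem}\label{thm-isolated}
The graph $K_1\cup G_0$ is not extremal.
\end{theorem}

If $X$ is a star, we take the clique $[s+1]$, where $s+1$ is the center of $X$. If $X$ is a triangle, we take the clique $[s+2]$, and the third vertex of $X$ is a column. Put
\[
N=|V(X)|+j,\qquad \phi=\lambda+N+W(X),\qquad \rho=\phi^2/\mu>1 .
\]
Let $\theta$ be the weight on $[s]$, let $\sigma=1+s\theta$, and let $\zeta=z_{s+1}$. By Lemma \ref{lem-two-step},
\[
\mu\theta=\sigma\phi,\qquad \mu\zeta=\sigma(\phi-j),\qquad \mu\zeta^2>\sigma^2 .
\]

\begin{lemma}\label{lem-j}
If $G_0$ is extremal, then $j\ge s+2$ and $2j>s\rho+s+2$.
\end{lemma}

\begin{proof}
Let $u=\min\{j-1,s\}\ge1$, and use the switch $u\col{s+1}+\col{s-u}-(u+1)\col s$. The first term of \eqref{eq-switch} is $u(\mu\zeta^2+u\mu\theta^2-2j\sigma^2)$. The second is at least
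\[
u^2(\sigma+\zeta)^2+u(\sigma-u\zeta)^2\ge u(u+1)\sigma^2 .
\]
Hence $2j>u\rho+u+2$. This gives $j>u+1$, and so $u=s$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-isolated}}]
Suppose that $G=K_1\cup G_0$ is extremal, with $m$ edges. Then $G_0$ is extremal, so Lemma \ref{lem-j} applies. We first dispose of three cases using Lemma \ref{lem-switch}.

If $X$ is a star and $c\ge s$, then $s\col{s+1}+\col0-(s+1)\col s$ and its negative are both switches. If $X=K_3$ and $s=2$, the same holds for $\col4+\col0-2\col2$. If $X=K_3$ and $s=1$, consider the switches
\[
\nu=\col1+\col2-\col3-\col0,\qquad \nu'=\col3+2\col0-3\col1 .
\]
With $y=1/(\lambda-2)$, we have $(S_1,S_2,S_3)=\sigma(1,1+y,1+2y)$ and $\mu y^2=(1+2y)(1+3y)$. Add twice \eqref{eq-switch} for $\nu$ to \eqref{eq-switch} for $\nu'$, and divide by $\sigma^2$. This gives
\[
0\ge-2\mu y^2+2(2+2y+6y^2)+(6+12y^2)=8-6y+12y^2,
\]
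which is impossible.

We may now assume that $s\ge2$ and $c\le s$. Put $\Lambda=2\phi-\mu W(X)/c$.

\begin{claim}\label{cl-Lambda}
We have $\Lambda\ge2N-c-3\ge2j$.
\end{claim}

\begin{poc}
A dominating vertex of $X$ has weight $\Phi(X)/\mu$ in $X$, and $\Phi(X)=\phi-j$. For the triangle, this gives $\Lambda=2j=2N-c-3$. For the star, each leaf has weight $(1+\Phi(X)/\mu)/\lambda$, so
\[
\Lambda=2j+c-1+W(X)-\frac{c+1+W(X)}\lambda .
\]
All weights of $X$ are at least $1/(\lambda-1)$. Thus $(\lambda-1)W(X)\ge2c\ge c+1$, and $\Lambda\ge2j+c-1=2N-c-3$.
\end{poc}

Delete the edges of $X$ and join the isolated vertex of $G$ to $[c]$. Apply \eqref{eq-F} to the new graph $G'$, with the clique $[s]$ and the vector $\theta\bm 1$. Since $\Phi(G)=1+\phi\sigma^2-\mu s\theta^2$ and $\theta=\sigma\theta-s\theta^2$, we obtain
\[
0\ge\Phi(G')-\Phi(G)\ge2c\theta+c^2\theta^2-\sigma^2W(X)=\frac{c\sigma^2}\mu\big(\Lambda-(2s-c)\rho\big).
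\]
By Lemma \ref{lem-j} and Claim \ref{cl-Lambda}, it follows that
\begin{equation}\label{eq-sandwich}
s\rho+s+2<2N-c-3\le\Lambda\le(2s-c)\rho .
\end{equation}
In particular $(s-1)\rho>s+2$. Hence $s\rho>s(s+2)/(s-1)>6$ and $\rho-1>2/s$.

We now apply Lemma \ref{lem-dichotomy} with $h=s$, for which $q=N+c/s$ and $\ell=\phi+c/s-W(X)$. Its hypotheses hold, because $K_{s+2}\subseteq G_0$ and the non-complete graph $G_0$ has $s+N\ge k+1$ vertices. Taking $\xi=\theta$ in \eqref{eq-relax} gives
\[
\tW_s-W(G)\ge(\ell-\phi)\sigma^2-\frac cs=\frac{c\sigma^2}\mu(\Lambda-s\rho)>0 .
\]
Therefore $\ell>\phi$ and $\tW_s>W(G)\ge W(C_m)$. The lemma and \eqref{eq-sandwich} yield
\[
\frac54s\rho<N+\frac cs\le s\rho+\frac32-c\Big(\frac{\rho-1}2-\frac1s\Big)<s\rho+\frac32 .
\]
So $s\rho<6$, a contradiction.
\end{proof}

\section{Adding a dominating vertex}\label{sec-dominating}

In this section, $G'$ consists of a clique $[h]$, an integral number $q$ of columns of height $h$, one column of height $t$ with $0\le t<h$, and $p\ge1$ further columns of height $0$. Its order is $n'=h+q+1+p$, and we denote its size by $e$.

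\begin{theorem}\label{thm-dominating}
The graph $G=K_1\vee G'$ is not extremal in either of the following cases:
\begin{itemize}
\item[\rm(a)] $q\ge1$ and $h=h(n',e)\ge2$;
\item[\rm(b)] $q=0$ and $e\ge4$.
\end{itemize}
\end{theorem}

Assume that $G$ is extremal. Then so is $G'$. We first show that $p$ is large, since otherwise the pendant edges of $G$ could be put to better use. We then use the $p$ isolated vertices to improve $G'$.

Let $a,b,R$ be as in \eqref{eq-abR}, for $G'$ without its $p$ further columns. Put
\[
\theta=\Phi(G')/\mu=a+p/\mu .
\]
Label the new vertex of $G$ by $1$, and shift the other labels up by one. Lemma \ref{lem-two-step} gives $\theta=z_1/(1+z_1)<1$. Since \eqref{eq-switch} is homogeneous, we may divide the partial sums $S_i$ of $G$ by $1+z_1$. They become
\begin{equation}\label{eq-sums}
S_0=1-\theta,\qquad S_1=1,\qquad S_{t+1+u}=R+ub\quad(0\le u\le h-t).
\end{equation}

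\begin{lemma}\label{lem-p}
We have $2(p-h)\ge(\mu\theta^2-1)+2t(\mu ab-1)+(h-t)(\mu b^2-1)$. In particular, $p\ge h+1$.
\end{lemma}

\begin{proof}
Let $u=\min\{p,h-t\}$, and apply the switch $u\col0-u\col1+\col{t+1+u}-\col{t+1}$ to $G$. As $\theta=b+(p+R)/\mu$, the first term of \eqref{eq-switch} is
\[
u\big(\mu(\theta^2+2tab+ub^2)-2p-2R\big).
\]
The second is at least $u^2(1-b)^2+u(R+ub)^2\ge u(u+R^2)$. Using $R^2-2R\ge-1$, we get
\[
2p\ge\mu(\theta^2+2tab+ub^2)+u-1>2u .
\]
Hence $u=h-t$, and the lemma follows.
\end{proof}

\subsection{The case of quasi-books}

\begin{proof}[{\bf Proof of part (a) of Theorem \ref{thm-dominating}}]
The minimality of $h$ gives $q+t>(h-1)(p+1)$, so $q>(h-1)p$. Thus
\[
p\big(h\col{h-1}-(h-1)\col h-\col0\big)
\]
is a switch of $G'$. In $G'$ we have $S_h\ge1+hb$ and $S_{h-1}=S_h-b$. The first term of \eqref{eq-switch} is therefore
\[
\mu p\big((S_h-hb)^2-1-h(h-1)b^2\big)\ge-\mu ph(h-1)b^2 .
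\]
The second is $p^2(h-1)^2S_h^2+p^2(h-1)(S_h-hb)^2\ge p^2h(h-1)$. Hence $p\le\mu b^2$. But Lemma \ref{lem-p} gives $2p\ge(h+1)\mu b^2\ge3\mu b^2$, a contradiction.
\end{proof}

\subsection{The quasi-complete case when a star fits}

For part (b), write $k=h\ge3$ and $\kappa=\lambda+1-k$. Thus $e=\binom k2+t$ and $G'=C(n',e)$. The equations \eqref{eq-weight} and \eqref{eq-abR} give
\begin{equation}\label{eq-clique}
\kappa\mu b=\mu+tR,\qquad (\kappa-1)a\le1,\qquad
\frac R\lambda=b-\frac{(k-1-t)b}\lambda\le b-\frac{(k-1-t)R}\mu .
\end{equation}
The point at which a star overtakes $C_e$ was studied in \cite{Bell,Dam}. We need only the following bound.

\begin{lemma}\label{lem-star}
If $e\ge4$ and $W(C_e)\ge W(K_{1,e})$, then either $\kappa\le5$, or $e=6$ and $\kappa\le6$.
\end{lemma}

\begin{proof}
Place both graphs on $e+1$ vertices, with the star centered at vertex $1$ of $C_e$. Let $A,A'$ be their adjacency matrices and $\bm y,\bm y'$ their weight vectors. The center of the star has weight $(\lambda+e)/(\lambda^2-e)$, and its leaves have weight $(\lambda+1)/(\lambda^2-e)$. The hypothesis says that
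\[
\bm y^T(A'-A)\bm y'=\bm 1^T\bm y'-\bm 1^T\bm y\le0 .
\]
If $e'$ is the number of edges of $C_e$ avoiding vertex $1$, this means that
\begin{equation}\label{eq-heavy}
e'\Big(y_1+\frac{\lambda+e}\mu\Big)\le\sum_{uv\in E(C_e-1)}(y_u+y_v).
\end{equation}
Note that $\kappa(\lambda+e)-\mu=\kappa(e-k)-k(k-1)$. If $t=0$, then $k\ge4$ and all weights on the clique equal $1/\kappa$. In this case \eqref{eq-heavy} gives $\kappa\le2(k-1)/(k-3)$, as required.

Let $t\ge1$, so that $e'=e-k$. By \eqref{eq-abR} and \eqref{eq-clique}, the right side of \eqref{eq-heavy} is at most $2e'b+t(t-1)R/\mu$. With $\chi=t(t-1)/e'-1$, we get $\lambda+e\le\mu b+\chi R$, and hence $\kappa e'-k(k-1)\le R(t+\kappa\chi)$. Suppose that $\kappa>5$. Then $1\le R\le1+t/4$ and
\[
\frac{k(3k-13)}{10}+t<R\Big(\frac t5+\chi\Big).
\]
For $t=1$, the left side is at least $-0.2$ and the right side is at most $-0.8$. For $t=2$, the corresponding bounds are $0.8$ and $0.6$. For $t\ge3$, we have $k\ge t+1$ and so $\chi\le(t-2)/(t+2)$. The left side is then at least $0.3t^2+0.3t-1$, and the right side is at most $0.05t^2+0.45t$. Each case gives a contradiction.
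\end{proof}

\begin{proof}[{\bf Proof of part (b) of Theorem \ref{thm-dominating} when $e<n'$}]
Since $G'$ is extremal and $K_{1,e}$ fits on $n'$ vertices, Lemma \ref{lem-star} applies. Let $y\ge b\ge1/\kappa$ be the mean weight on the clique of $G'$. Put $\xi=\theta-y$, so that $\mu\xi=p+R(1-t/k)>0$.

The graph $G$ has $p$ columns of height $1$ if $t\ge1$, and $p+1$ such columns if $t=0$. Let $i$ be the largest integer for which
\[
i\big(\col{k+1}+k\col0-(k+1)\col1\big)
\]
is a switch of $G$. By Lemma \ref{lem-p}, $i\ge1$. Write $i(k+1)=\mu\xi-g$. If $t=0$, then $g\le k$. In general, $a<1$ gives $g\le k+(1+t)(k-t)/k\le3k/2$.

In \eqref{eq-sums} we have $S_{k+1}=1+ky$. After division by $ik\mu$, inequality \eqref{eq-switch} becomes
\[
ky^2+\theta^2-2\xi+(\xi-g/\mu)(1+ky^2)\le0 .
\]
Substituting $\theta=y+\xi$ and using $1\le\kappa^2y^2$, we obtain
\begin{equation}\label{eq-multi}
y^2\Big(k+1-\frac{g(\kappa^2+k)}\mu\Big)\le\xi(1-2y-ky^2)-\xi^2\le\frac14(1-2y-ky^2)_+^2 .
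\end{equation}
Recall that $\mu=(\kappa+k)(\kappa+k-1)$. If $\kappa\le5$, then $\kappa^2+k\le\mu/2$ and $y\ge1/5$. The left side of \eqref{eq-multi} is at least $(1+k/4)/25\ge0.07$, while the right side is at most $0.0576$. If $e=6$ and $\kappa\le6$, then $g\le k=4$, $\kappa^2+4\le4\mu/9$ and $y\ge1/6$. The left side is at least $29/324$, while the right side is at most $25/324$. Both cases are impossible.
\end{proof}

\subsection{The quasi-complete case when a star does not fit}

Now let $e\ge n'$, and put $L=n'-1=k+p$. Lemma \ref{lem-p} gives $e\ge2k+2$, so $k\ge5$, $L\ge11$ and $e\ge12$. We compare $G'$ with the quasi-star
\[
S=S(n',e)=K_s\vee(K_{1,c}\cup jK_1),\qquad s\ge1,\quad s+c+j=L .
\]
Write $W=W(G')$, and define
\[
E=p-k,\qquad x=E-W,\qquad Y=L+W=2k+2W+x,\qquad \omega=\frac W{k+1},\qquad \psi=\lambda\theta-1=\frac Y{\lambda+1}.
\]

\begin{claim}\label{cl-x}
We have $x\ge\frac12W\omega+\psi+\frac12\psi^2$ and $\psi\ge2\omega$. If $E\ge k\ge8$, then $W\le3x$.
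\end{claim}

\begin{poc}
Let $y_1,\dots,y_{k+1}$ be the weights in $G'$ of the clique and of the column of height $t$. Then $\sum_v(\lambda y_v-1)=W$. By \eqref{eq-abR}, we have $R\le\lambda a$ and $\mu b=\mu a-R\ge\lambda^2a$. Hence $\mu ab\ge\lambda^2a^2\ge R^2$. As $R=1$ when $t=0$, Lemma \ref{lem-p} and the Cauchy--Schwarz inequality give
\[
2E\ge(\lambda^2\theta^2-1)+\sum_{v=1}^{k+1}(\lambda^2y_v^2-1)\ge2\psi+\psi^2+2W+W\omega .
\]
This is the first assertion. Next, $(k+W)/(\lambda+1)=\lambda a-1\ge\omega$, which gives $\psi\ge2\omega$. Finally, let $E\ge k\ge8$. If $\omega\ge2/3$, then $x\ge W\omega/2\ge W/3$. Otherwise $4W/3<8(k+1)/9\le E$, and again $x\ge W/3$.
\end{poc}

Put $\Delta=c(j-2s-1)_+/e$ and $\tau=t(t+1)/e$. Note that $\tau\le2t/k<2$.

\begin{claim}\label{cl-S}
We have $1+s\theta\le Y/L$ and
\begin{equation}\label{eq-key}
x+s(1+Y/\lambda)+2-\tau\le\Delta(1+s\theta).
\end{equation}
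\end{claim}

\begin{poc}
Let $\theta_0$ be the weight on $K_s$ in $S$. Since $G'$ is extremal, Lemma \ref{lem-two-step} gives $0<\theta_0\le\theta$. Put $\beta=(1+s\theta_0)/\lambda$. The vertices of $jK_1$ have weight $\beta$. The center of $K_{1,c}$ has weight
\[
\zeta=\theta_0-j\beta/(\lambda+1)\ge\beta+c\beta/\lambda,
\]
and its leaves have weight $\beta+\zeta/\lambda\ge\beta+\beta/\lambda$. Summing over the edges of $S$ gives
\[
\mu\theta_0-\lambda-n'=W(S)\ge e(\theta_0+\beta)+\frac{(2s+1-j)c\beta}{\lambda+1}\ge e\theta_0+\frac e\mu(\lambda+1-\Delta)(1+s\theta_0).
\]
The weight equation at a dominating vertex gives $\lambda\theta_0-1\ge L(1+s\theta_0)/\lambda$.

Both resulting inequalities are affine in $\theta_0$. Both fail if $\theta_0$ is replaced by $0$; for the first, use $e<\lambda^2$ and $\Delta<n'$. They therefore remain true if $\theta_0$ is replaced by $\theta$. The second then gives $L(1+s\theta)\le\lambda\psi\le Y$, and the first gives
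\[
\mu W/e\ge\mu\theta+(\lambda+1-\Delta)(1+s\theta).
\]
On the other hand, summing over the edges of $G'$ and using \eqref{eq-abR} and \eqref{eq-clique}, we get
\[
\mu W/e\le2\mu b+\tau R\le2\mu a-(2-\tau).
\]
Now \eqref{eq-key} follows from $2\mu a-\mu\theta=\lambda+1-x$ and $(\lambda+1)\theta=1+Y/\lambda$.
\end{poc}

\begin{proof}[{\bf Proof of part (b) of Theorem \ref{thm-dominating} when $e\ge n'$}]
By \eqref{eq-key}, we have $\Delta>0$. We show that Claims \ref{cl-x} and \ref{cl-S} are incompatible.

\smallskip
\noindent\textbf{Case 1.} $s\ge2$.

Here $e\ge2L\ge4k+2$, so $k\ge8$. With $\varepsilon=\Delta/L$, the two claims give
\begin{equation}\label{eq-eps}
\varepsilon Y\ge2+4\omega+x .
\end{equation}
Since $eL\ge(3c+2j)(c+j)\ge9cj$, we have $\varepsilon\le1/9$. Also $4c(j-2s-1)\le(L-7)^2\le L(L-9)$, and hence
\[
\varepsilon\le\frac{2k-9+E}{2k(k-1)} .
\]
If $E\le k$, then using $Y\le2(k+E)$ we obtain
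\[
\varepsilon Y\le\frac{k(2k-9)+E(4k-9)}{k(k-1)}<2+\frac{4E}{k+1}\le2+4\omega+x .
\]
If $E>k$, then $W\le3x$, and so
\[
\varepsilon Y\le\frac{2k-9+W+x}{k-1}+\frac{2W+x}9<2+2\omega+\frac x7+\frac{7x}9 .
\]
Either bound contradicts \eqref{eq-eps}.

\smallskip
\noindent\textbf{Case 2.} $s=1$.

Now $e\Delta=(e-L)(2L-4-e)$, and in particular $2L\ge e+5$. Maximizing a quadratic in $L$ gives $\Delta-L/4\le-\frac7{128}e-\frac54+\frac2e$. Since $L=2k+E$ and $e\ge12$, it follows that
\[
\Delta+\tau-\frac E4\le\frac k2+\frac{2t}k-\frac7{128}\Big(\binom k2+t\Big)-\frac{13}{12}.
\]
The right side is affine in $t$. At $t=0$ and at $t=k$, it equals
\[
\frac{135k-7k^2}{256}-\frac{13}{12}<1.5\qquad\text{and}\qquad\frac{121k-7k^2}{256}+\frac{11}{12}<2.96,
\]
respectively. Thus $\Delta+\tau\le3+E/4$.

Also $eL\ge(2c+j)(c+j)\ge5cj$, so $\Delta\le Y/5$ and $\Delta\theta\le Y(1+\psi)/(5\lambda)$. Substituting these bounds into \eqref{eq-key} gives $3x+\frac{4Y}{5\lambda}(4-\psi)\le W$. As $\lambda>4$, we have $\psi\le Y/\lambda\le5\psi/4$, and therefore
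\begin{equation}\label{eq-last}
3x+3.2\psi-\psi^2\le W .
\end{equation}
By Claim \ref{cl-x}, this implies $x\le W$ and
\[
1.5W\omega+12.4\omega\le W=(k+1)\omega .
\]
Hence $\omega<2/3$ and $k\ge12$. Then $E\ge(e+5)/2-2k>k-1$, so $W\le3x$ by Claim \ref{cl-x}. Now \eqref{eq-last} forces $\psi\ge3.2$.

However, $k(k-1)/\kappa=W(K_k)\le W<2(k+1)/3$ gives $\kappa>k$, and so
\[
\psi=\frac Y{\lambda+1}<\frac{2k+3W}{2k}<\frac{4k+2}{2k}<3 .
\]
This contradiction completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec-proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-main}}]
We fix $\lambda$ and use induction on $n$, the case $n=2$ being trivial. Let $G$ be extremal. If $G$ is a quasi-book $B_h(m)$ together with isolated vertices, then Theorem \ref{thm-book} gives $h=k-1$ or $h=h(n,m)$. So it suffices to prove that $G$ is either $S^*(n,m)$ or, up to isolated vertices, a quasi-book. By Lemma \ref{lem-heredity}, there are two cases.

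\smallskip
\noindent\textbf{Case 1.} $G=K_1\cup G'$ with $G'$ extremal.

By induction, we may assume that $G'=S^*(n-1,m)$. Write $G'=K_s\vee(X\cup jK_1)$, where $X$ is a star or a triangle. Theorem \ref{thm-isolated} gives $s=0$ or $j\le1$. In both situations $G'$ is a quasi-book up to isolated vertices.

\smallskip
\noindent\textbf{Case 2.} $G=K_1\vee G'$ with $G'$ extremal.

Let $e=m-n+1$. If $e=0$, then $G=B_1(m)$. If $G'=S^*(n-1,e)$, then $G=S^*(n,m)$. This covers the case where the edges of $G'$ form a star, since
\[
W(K_3)=\frac6{\lambda-2}>\frac{6(\lambda+2)}{\lambda^2-3}=W(K_{1,3}).
\]
It also covers the case where they form a triangle, unless $G=K_4$, which is a quasi-book.

By induction, it remains to consider $G'=B(n-1,e)$ with $h(n-1,e)\ge2$, and $G'=C(n-1,e)$ with $e\ge4$. Theorem \ref{thm-dominating} shows that $G'$ then consists of a clique and columns, with at most one column not of full height. Hence $G$ is a quasi-book.
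\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-module}}]
Write $F+G$ for the graph obtained by placing $G$ on $U$. Let $G$ be an optimal choice, let $\lambda=\lambda(F+G)$, and let $\bm x$ be a positive Perron vector. The connected graph $F+C(n,m)$ properly contains $C_m$, so $\lambda>\lambda(C_m)$.

Let $\xi>0$ be the sum of $\bm x$ over the outside neighbors of $U$. By the eigenvalue equation, $\bm x$ equals $\xi$ times the weight vector of $G$ on $U$. Given another $m$-edge graph $G'$ on $U$, let $\bm x'$ equal $\xi$ times the weight vector of $G'$ on $U$, and agree with $\bm x$ elsewhere. Then
\[
0\ge\bm x'^T(A_{F+G'}-\lambda I)\bm x'-\bm x^T(A_{F+G}-\lambda I)\bm x=\xi^2\big(\Gamma_\lambda(G')-\Gamma_\lambda(G)\big).
\]
Thus $G$ maximizes $\Gamma_\lambda$, and Theorem \ref{thm-main} applies.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-dense}}]
Put $u=\sqrt\gamma$ and $v=\sqrt{1-\gamma}$. Then $k/n\to u$ and $h(n,m)/n\to1-v$, and $B(n,m)$ has $O(1)$ isolated vertices. Let $D=1-\alpha(1-v)(1+\alpha v)$, which is positive because $\alpha<1/u$. By Lemma \ref{lem-two-step}, the ratio $\Phi/\lambda$ tends to $(1+\alpha v)/D$ for both $B(n,m)$ and $S^*(n,m)$. For $C(n,m)$ it tends to $1/(1-\alpha u)+\alpha(1-u)$. Using $u^2+v^2=1$, the first limit minus the second is
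\[
\frac{\alpha^3(1-u)(1-v)(v-u-\alpha uv)}{(1-\alpha u)D}.
\]
The result now follows from Theorem \ref{thm-main}.
\end{proof}

\section{Concluding remarks}\label{sec-conclusion}

Each graph in Theorem \ref{thm-main} is needed. By Theorem \ref{thm-Row}, the graph $C(n,m)$ is the unique maximizer when $\lambda$ is close to $\lambda(C_m)$. For the other two, fix a large $n$ and then take $\lambda$ so large that a larger value of $w_3$ gives a larger value of $\Gamma_\lambda$.

If $m\in\{n,n+2\}$, then $w_3(S^*(n,m))=(1+o(1))n^2$, whereas the other two graphs have $w_3\le(\frac12+o(1))n^2$. So $S^*(n,m)$ is the unique maximizer, and for $m=n+2$ it uses the triangle modification. If $m=2n-5$, then $C(n,m)$ loses to $B(n,m)$ by comparing $w_3$. Here $S^*(n,m)$ has $s=1$ and $j=2$, so Lemma \ref{lem-j} excludes it. Hence $B(n,m)$ is the unique maximizer.

In the network game of \cite{BCZ,BBD}, Theorem \ref{thm-main} settles the maximization of aggregate effort for a given number of links. Total utility is proportional to $\|\bm z\|^2=-\frac{d}{d\lambda}\Gamma_\lambda(G)$ instead. Our induction does not apply to that objective, since its value on $K_1\vee G'$ depends on both $\Gamma_\lambda(G')$ and its derivative. It would be interesting to know whether the same three graphs suffice.

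\begin{thebibliography}{99}

\bibitem{AFNW} B.~M. \'Abrego, S. Fern\'andez-Merchant, M.~G. Neubauer, W. Watkins, Sum of squares of degrees in a graph, \emph{J. Inequal. Pure Appl. Math.} 10 (2009), Article 64; arXiv:0808.2234.

\bibitem{AK} R. Ahlswede, G.~O.~H. Katona, Graphs with maximal number of adjacent pairs of edges, \emph{Acta Math. Acad. Sci. Hungar.} 32 (1978), 97--120.

\bibitem{BCZ} C. Ballester, A. Calv\'o-Armengol, Y. Zenou, Who's who in networks. Wanted: the key player, \emph{Econometrica} 74 (2006), 1403--1417.

\bibitem{BBD} M. Belhaj, S. Bervoets, F. Dero\"ian, Efficient networks in games with local complementarities, \emph{Theor. Econ.} 11 (2016), 357--380.

\bibitem{Bell} F.~K. Bell, On the maximal index of connected graphs, \emph{Linear Algebra Appl.} 144 (1991), 135--151.

\bibitem{BH} R.~A. Brualdi, A.~J. Hoffman, On the spectral radius of $(0,1)$-matrices, \emph{Linear Algebra Appl.} 65 (1985), 133--146.

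\bibitem{BS} R.~A. Brualdi, E.~S. Solheid, On the spectral radius of connected graphs, \emph{Publ. Inst. Math. (Beograd)} 39 (1986), 45--54.

\bibitem{CCP} J. Corbo, A. Calv\'o-Armengol, D.~C. Parkes, The importance of network topology in local contribution games, in: \emph{Internet and Network Economics (WINE 2007)}, Springer, 2007, 388--395.

\bibitem{Dam} I. Damnjanovi\'c, On the maximum spectral radius of connected graphs with a prescribed order and size, arXiv:2503.17883 (2025).

\bibitem{LLZ} Y. Li, H. Liu, S. Zhang, An edge-spectral Erd\H{o}s--Stone--Simonovits theorem and its stability, arXiv:2508.15271 (2025).

\bibitem{Nagy} D.~T. Nagy, On the number of 4-edge paths in graphs with given edge density, \emph{Combin. Probab. Comput.} 26 (2017), 431--447.

\bibitem{Row} P. Rowlinson, On the maximal index of graphs with a prescribed number of edges, \emph{Linear Algebra Appl.} 110 (1988), 43--53.

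\bibitem{Ste} D. Stevanovi\'c, The maximum spectral radius of connected graphs with prescribed order and size, arXiv:2610.34905 (2026).

\bibitem{WL} Q. Wu, Y. Lu, Strict spectral supersaturation for cliques: extremal graphs and sharp thresholds, arXiv:2610.03337 (2026).

\end{thebibliography}

\end{document}
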